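\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Risk}{\mathcal R}
\newcommand{\PP}{\mathsf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Sparse classification boundaries\\ for arbitrary and unknown noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector $Z\in\R^d$ is either pure noise or noise shifted by an unknown
sparse vector, of which $m$ noisy copies are available. Ingster, Pouet and
Tsybakov found the sharp boundary for deciding between these cases when
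the noise is Gaussian. For every noise density and every $m$, we show that
successful classification is possible if and only if an explicit integral
$\D$ tends to infinity, and we find the minimax probability of error up to
$o(1)$. The boundary is governed by the tails of the noise if
$m\ll\log d$, by R\'enyi divergences if $m\asymp\log d$, and, for regular
densities, by the Fisher information if $m\gg\log d$. The known bound
under the Cram\'er condition is not sharp for any non-Gaussian density.
One rank classifier attains these three boundaries without knowing the
noise. For unknown log-concave noise, one classifier succeeds as soon as
$\D\ge C\log\log d$. This order cannot be improved, even for known
Gaussian noise.
\end{abstract}

\section{Introduction}
\subsection{Model and problem}

We observe training samples $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ in $\R^d$
and a new vector $Z$, with components
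$$
X_i^k=\xi_i^k,\qquad Y_j^k=u_k+\tilde\xi_j^k,\qquad
Z^k=\begin{cases}\bar\xi^k&\text{under }H_0,\\
u_k+\bar\xi^k&\text{under }H_1.\end{cases}
$$
All the errors are i.i.d.\ with a density $f$, which need not have any
moments. We write $Y^k=(Y_1^k,\dots,Y_m^k)$. The unknown shift belongs to
$$
U_{p,a}=\{u\in\{0,a\}^d:\ dp\le |u|_0\le Kdp\},
$$
where $|u|_0$ counts the non-zero components and $K>1$ is fixed. The
parameters $m\ge1$, $a>0$, $p$ and $f$ may depend on $d\to\infty$, with
$p\to0$ and $dp\to\infty$. For $p=cd^{-\beta}$, $0<\beta<1$, this is the
model of Ingster, Pouet and Tsybakov \cite{IPT}.

A classifier is a function $\psi$ of the data with values in $[0,1]$. Its
Bayes risk, for a fixed $\pi\in(0,1)$, and its maximum risk are
$$
\Risk_B(\psi)=\pi E^{(u)}_{H_0}\psi+(1-\pi)E^{(u)}_{H_1}(1-\psi),\quad
\Risk_M(\psi)=\max\{E^{(u)}_{H_0}\psi,\,E^{(u)}_{H_1}(1-\psi)\}.
$$
Following \cite{IPT}, we call successful classification {\it possible} if
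$\inf_\psi\sup_{u\in U_{p,a}}\Risk(\psi)\to0$ for all these risks. We call
it {\it impossible} if the limit is $1/2$ for $\Risk_M$ and
$\min(\pi,1-\pi)$ for $\Risk_B$ with every $\pi$. In these definitions
$\psi$ may depend on $(f,p,a)$, and the $X_i$ are then useless. We also
look for {\it adaptive} classifiers, which depend on none of $f,p,a$.

\subsection{Main results}

Let $p=cd^{-\beta}$, $\log m/\log d\to\gamma\in[0,1)$ and
$\beta^*=\beta/(1-\gamma)\in(1/2,1)$. The main result of \cite{IPT} is that
for $\mathcal N(0,\sigma^2)$ noise the boundary between the two cases is
\begin{equation}\label{old}
a=\sigma\phi(\beta^*)\sqrt{\frac{(1-\gamma)\log d}{m+1}},\qquad
\phi(\beta)=\begin{cases}\sqrt{2\beta-1},&\beta\le3/4,\\
\sqrt2\,(1-\sqrt{1-\beta}),&\beta>3/4.\end{cases}
\end{equation}
For non-Gaussian noise in this highly sparse zone, \cite{IPT} gives only a
sufficient condition. Classification is possible above (\ref{old}) if the
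noise has variance $\sigma^2$ and satisfies the Cram\'er condition, and
$m/\log d\to\infty$.

Put $f_a(y)=\prod_{i=1}^mf(y_i-a)$. Our results are expressed through
\begin{equation}\label{D}
\D=dp^2\int_{\R^m}\!\int_\R
\frac{f_a(y)^2\,(f(z-a)-f(z))^2}{f_0(y)f(z)+pf_a(y)\,(f(z-a)+f(z))}\,dz\,dy .
\end{equation}
\begin{itemize}
\item {\it Arbitrary noise.} With no condition on $f$, $m$ or $a$,
successful classification is possible if and only if $\D\to\infty$, and
impossible if and only if $\D\to0$. We also find the minimax Bayes risk up
to $o(1)$, including on the boundary itself (Theorem \ref{main}).
\item {\it Explicit boundaries.} We compute the sharp constants for
$m\ll\log d$, $m\asymp\log d$ and $m\gg\log d$ (Theorems \ref{low} and
\ref{up}). In the last case $\sigma$ in (\ref{old}) is replaced by
$I(f)^{-1/2}$, where $I(f)$ is the Fisher information. This is strictly
smaller than $\sigma$ unless $f$ is Gaussian. The corresponding upper
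bound holds for every density.
\item {\it Unknown noise.} One rank classifier attains all these
boundaries (Theorem \ref{rank}). A second adaptive classifier succeeds
uniformly over all log-concave $f$ and all $m$, $a$, $p\le d^{-\beta_0}$
with $\D\ge C\log\log d$. The order $\log\log d$ is optimal (Theorems
\ref{lc} and \ref{price}).
\end{itemize}

Gaussian boundaries were found independently of \cite{IPT} by Donoho and
Jin \cite{DJ09} and Jin \cite{Jin}. Later work treats dependent features
\cite{FJY,PST} and a growing number of classes \cite{MK}, again in
Gaussian models. We know of no earlier sharp boundary for highly sparse
classification with non-Gaussian noise.

More is known about detection, which is the case $m=0$ \cite{I,DJ04}. Cai
and Wu \cite{CW} and Kotekal \cite{Ko} obtain boundaries for general known
distributions from the Hellinger distance and large deviations. We use
both ideas; the Hellinger distance is also the tool of \cite{Jin,FJY}. The
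function $\rho_\alpha$ of Section \ref{S4} is due to Donoho and Jin
\cite{DJ04}, and the $\log\log d$ cost of adaptation in Gaussian detection
to Ingster and Suslina \cite{IS}. Distribution-free tests that are optimal
to first order in generalized Gaussian models are given in \cite{AW,Hu}.
For repeated observations, Stoepker, Castro and Arias-Castro \cite{SCA}
study a test based on mean ranks and quantify its loss relative to the
oracle.

Section \ref{S2} collects properties of $\D$. Sections \ref{S3}, \ref{S4}
and \ref{S5} state the three groups of results. The lower bounds are
proved in Section \ref{S6} and the upper bounds in Section \ref{S7}.

\section{Preliminary remarks}\label{S2}

In our model $P$ and $Q$ denote the laws with densities $f$ and
$g=f(\cdot-a)$. Remarks $1^\circ$--$3^\circ$ apply to any pair $(P,Q)$
with densities $f,g$ relative to a common measure. Set
$\ell=g/f\in[0,\infty]$ and $L=L_m(y)=\prod_{i\le m}\ell(y_i)$, where
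$0/0=1$ and $0\cdot\infty=0$. Let $h^2(P,Q)=\int(\sqrt f-\sqrt g)^2$ and
$\chi^2=\int(g-f)^2/f\le\infty$.

\medskip
$1^\circ$. Define
$$
\kappa(t)=\int\frac{(g-f)^2}{g+f+f/t},\qquad \delta=\kappa(\infty),\qquad
J=J(P,Q)=E_{Q^m}\kappa(pL),
$$
with $\kappa(0)=0$. Then $\D=dpJ$ and $Q(f=0)\le J\le\delta\le2$. The
function $\kappa$ is non-decreasing, and $\kappa(ct)\ge c\kappa(t)$ for
$c\le1$. Thus halving $p$ divides $\D$ by at most $4$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{var}
J=\sup_\varphi\frac{\big(\int\varphi(y,z)\,dQ^m(y)\,d(Q-P)(z)\big)^2}
{p^{-1}\int\varphi^2dP^{m+1}+\int\varphi^2\,dQ^m\,d(P+Q)} .
\end{equation}
Hence, by Jensen's inequality, $J$ does not increase when one Markov
kernel is applied to both $P$ and $Q$.

\medskip
$2^\circ$. Let $W=E_{Q^{m+1}}\min(1,pL_{m+1})$. Then
\begin{equation}\label{prod}
\delta W/28\le J\le\min(2,\chi^2)\,W .
\end{equation}
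To see this, put $\omega(t)=t/(1+t)$ and
$v(t)=E_Q\omega(t\ell)=\int g^2/(g+f/t)$. Comparing denominators gives
\begin{equation}\label{kap}
\delta\omega\le\kappa\le\chi^2\omega .
\end{equation}
By Cauchy--Schwarz, $v\ge\omega$. So $(g-f)^2\le g^2+f^2$ yields
$\kappa\le v+\omega\le2v$. Splitting the integral $v$ at $g=2f$ gives
$v\le2\omega+6\kappa$, whence $\delta v\le14\kappa$. Finally,
$W/2\le E_{Q^m}v(pL)\le W$.

\medskip
$3^\circ$. The {\it Bernoulli$(q)$ prior} makes the $u_k$ independent and
equal to $a$ with probability $q$, and to $0$ otherwise. Put
$$
M_q=(1-q)P^m+qQ^m,\quad w_q=\frac{qL}{1-q+qL},\quad P_w=(1-w)P+wQ .
$$
Under this prior the pairs $(Y^k,Z^k)$ are i.i.d. Their law is
$\PP_0=M_q\times P$ under $H_0$ and $\PP_1=M_q(dy)P_{w_q(y)}(dz)$ under
$H_1$. Note that $\PP_1-\PP_0=q\,Q^m\times(Q-P)$. The log-likelihood ratio
and the least Bayes risk are
$$
T_q=\sum_{k=1}^d\log\big(1+w_q(Y^k)(\ell(Z^k)-1)\big),\qquad
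\B(q)=\int\min\big(\pi\,d\PP_0^d,(1-\pi)\,d\PP_1^d\big).
$$
For $q=p\le1/2$,
\begin{equation}\label{Delta}
\Delta:=\int\frac{(d\PP_1-d\PP_0)^2}{d\PP_1+d\PP_0}
=pE_{Q^m}\kappa\Big(\frac{pL}{2(1-p)}\Big)\in\Big[\frac{\D}{2d},\frac\D d\Big].
\end{equation}
Since $\Delta/2\le h^2(\PP_0,\PP_1)\le\Delta$, the affinity
$\A=\int\sqrt{d\PP_0\,d\PP_1}$ satisfies
\begin{equation}\label{aff}
1-\D/(2d)\le\A\le1-\D/(8d).
\end{equation}

$4^\circ$. We call a fixed density {\it regular} if $f>0$ and
$(\ell-1)/a$ converges in $L_2(P)$ as $a\to0$. This differentiability
condition appears in \cite[Remark 3.2]{IPT}. The squared norm of the limit
is $I(f)=\int(f')^2/f$. The Gaussian, Laplace, logistic and Student
densities are regular. For regular $f$, $0\le s\le1$ and $a\to0$,
\begin{equation}\label{loc}
\chi^2\sim2\delta\sim I(f)a^2,\qquad
\log E_Q\ell^s=\big(s(1+s)I(f)/2+o(1)\big)a^2 .
\end{equation}
Indeed, $(\ell-1)^2/a^2$ is uniformly integrable. Also
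$\ell^{1+s}-1-(1+s)(\ell-1)$ lies between $0$ and $(\ell-1)^2$, and equals
$(s(1+s)/2+o(1))(\ell-1)^2$ as $\ell\to1$. Since $\delta$ is continuous
and positive in $a>0$ and tends to $2$ at infinity, we get
$\delta\asymp\min(2,\chi^2)\asymp\min(1,a^2)$ for all $a$.

\section{Classification boundary for arbitrary noise}\label{S3}

\begin{theorem}\label{main}
Let $f$, $m$ and $a$ be arbitrary and possibly dependent on $d$.
\begin{itemize}
\item[(i)] For $p\le1/2$, the classifier $\psi=\ind\{T_p>0\}$ has
$\sup_{u\in U_{p,a}}\Risk_M(\psi)\le e^{-\D/8}$.
\item[(ii)] For every $\pi\in(0,1)$,
$\ \inf_\psi\sup_{u\in U_{p,a}}\Risk_B(\psi)=\B(p)+o(1)$.
\item[(iii)] Successful classification is possible if and only if
$\D\to\infty$. It is impossible if and only if $\D\to0$.
\end{itemize}
\end{theorem}
{\bf Proof.} Parts (i) and (ii) are proved in Subsections \ref{L1} and
\ref{U1}. They imply (iii) as follows. If $\D\to\infty$, use (i). If
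$\D\to0$, then $\A^d\to1$ by (\ref{aff}), so
$\B(p)\to\min(\pi,1-\pi)$; use (ii) and $\Risk_M\ge\Risk_B$. For
$\pi=1/2$ we have the standard bounds $\A^{2d}/4\le\B(p)\le\A^d/2$. With
(ii) and (\ref{aff}) they give both converses.\done

\begin{corollary}\label{cor}
Let $f$ be regular. Then $\D\asymp dp\min(1,a^2)W$. If $a\to0$ and
$\pi=1/2$, then for any $m$
$$
\inf_\psi\sup_{u\in U_{p,a}}\Risk_B(\psi)=\Phi(-\sqrt{v_d}/2)+o(1),
\qquad v_d=dp\,a^2I(f)\,E_{Q^m}w_p ,
$$
where $\Phi$ is the standard normal distribution function.
\end{corollary}
{\bf Proof.} The first claim follows from (\ref{prod}) and $4^\circ$. By
(\ref{kap}), $v_d\asymp\D$ when $a\to0$, so it suffices to treat
$v_d\to v\in(0,\infty)$. Under $\PP_0^d$ the variables
$w_p(Y^k)(\ell(Z^k)-1)$ are i.i.d.\ and centred. Their total variance is
$dp\chi^2E_{Q^m}w_p\to v$. They satisfy the Lindeberg condition, because
$w_p\le1$ and $(\ell-1)^2/a^2$ is uniformly integrable. Hence $T_p$ tends
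in law to $\mathcal N(-v/2,v)$, and
$\B(p)=\frac12E\min(1,e^{T_p})\to\Phi(-\sqrt v/2)$.\done

For standard Gaussian noise, put $b=a\sqrt{m+1}$ and $t=\log(1/p)$. Then
$\log L_{m+1}\sim\mathcal N(b^2/2,b^2)$ under $Q^{m+1}$, and
\begin{equation}\label{gauss}
\D\asymp dp\min(1,a^2)\Big[\Phi\Big(\frac b2-\frac tb\Big)
+pe^{b^2}\Phi\Big(\frac tb-\frac{3b}2\Big)\Big].
\end{equation}
This one formula covers all the Gaussian scenarios of \cite{IPT}. It also
decides the cases where $a$ is asymptotically equal to (\ref{old}).

\section{Explicit boundaries for highly sparse vectors}\label{S4}

In this section $f$ is fixed, $p=cd^{-\beta}$,
$\log m/\log d\to\gamma\in[0,1)$ and $\beta^*\in(1/2,1)$. Each of the
following scenarios has a strength parameter $x\in(0,\infty)$ and a
critical value $x_*$. In the first two, $\gamma=0$.
\begin{itemize}
\item[(I)] $m=o(\log d)$, for example $m$ is fixed. The function $\log f$
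is locally bounded and $-\log f(z)\sim V(|z|)$ as $|z|\to\infty$. Here
$V(z)=bz^\alpha$ with $b,\alpha>0$, or $V(z)=b\log(1+z)$ with $b>1$, in
which case we set $\alpha=0$. We take $(m+1)V(a)/\log d\to x$ and
$x_*=\rho_\alpha(\beta)$. For $\alpha\le1$, $\rho_\alpha(\beta)=2\beta-1$.
For $\alpha>1$,
$$
\rho_\alpha(\beta)=\begin{cases}
(2^{1/(\alpha-1)}-1)^{\alpha-1}(\beta-1/2),&\beta\le1-2^{-\alpha/(\alpha-1)},\\
(1-(1-\beta)^{1/\alpha})^\alpha,&\text{otherwise.}\end{cases}
$$
\item[(II)] $m/\log d\to x$, $a$ is fixed and $f$ is any density. Here
$$
x_*=\sup_{0<s\le1}\frac{(\beta(1+s)-1)_+}{\log E_Q\ell^s},\qquad
E_Q\ell^s=\int\frac{f(z-a)^{1+s}}{f(z)^s}\,dz\in(1,\infty].
$$
\item[(III)] $m/\log d\to\infty$, $a=x\sqrt{(\log d)/m}$ and $f$ is any
density. Here
$$
x_*=\phi(\beta^*)\sqrt{(1-\gamma)/I(f)},
$$
with $I(f)=\infty$ if $f$ has no absolutely continuous version.
\end{itemize}

\begin{theorem}\label{low}
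If $x<x_*$, successful classification is impossible in Scenarios (I) and
(II), and in Scenario (III) for regular $f$.
\end{theorem}

\begin{theorem}\label{up}
If $x>x_*$, successful classification is possible in all three scenarios.
If $n\ge1$, it is realized by the adaptive classifier $\psi^{rank}$ of
Section \ref{S5}.
\end{theorem}
The proofs are in Subsections \ref{L2} and \ref{U4}.

Recall that $\sigma^2I(f)\ge1$, with equality only for Gaussian $f$. So
Theorem \ref{up} strictly improves \cite[Theorem 5.1]{IPT} for every other
density. For Laplace noise the required amplitude drops by the factor
$\sqrt2$. Cauchy noise, which \cite{IPT} does not cover, has in Scenario
(III) the same boundary as $\mathcal N(0,2)$ noise.

\begin{remark}\rm
In Theorem \ref{low}, regularity cannot be weakened to $I(f)<\infty$. For
$f(z)\propto(1-z^2)_+^2$ the Fisher information is finite, but
$J\ge Q(f=0)\asymp a^3$. If $\beta<1-3\gamma/2$, then $\D\to\infty$ for
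every $x>0$.
\end{remark}

The three critical values have a common form. Put
\begin{equation}\label{e}
\mathcal E(s)=1-\gamma-\beta(1+s)+\Lambda(s),\qquad
\Lambda(s)=\begin{cases}x\lambda_\alpha(s)&\text{in (I)},\\
x\log E_Q\ell^s&\text{in (II)},\\
x^2I(f)s(1+s)/2&\text{in (III)},\end{cases}
\end{equation}
with $\Lambda(0)=0$. Here $\lambda_\alpha(s)=s$ for $\alpha\le1$, while
for $\alpha>1$
$$
\lambda_\alpha(s)=\max_{t\in\R}\{s|1+t|^\alpha-(1+s)|t|^\alpha\}
=s(1-\theta)^{1-\alpha},\qquad\theta=\Big(\frac s{1+s}\Big)^{1/(\alpha-1)}.
$$
The maximum is attained at $t=\theta/(1-\theta)$. Then
\begin{equation}\label{sign}
x>x_*\Rightarrow\mathcal E>0\text{ on }[0,1],\qquad
x<x_*\Rightarrow\mathcal E(s)<0\text{ for some }s\in(0,1].
\end{equation}
In (II) this is the definition of $x_*$, and in (I) with $\alpha\le1$ it
is immediate. For $\alpha>1$ we have
$$
(\beta(1+s)-1)/\lambda_\alpha(s)=(1-(1-\beta)\theta^{1-\alpha})(1-\theta)^{\alpha-1}.
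$$
This is largest at $\theta=\min((1-\beta)^{1/\alpha},2^{-1/(\alpha-1)})$,
where it equals $\rho_\alpha(\beta)$. Scenario (III) reduces to the case
$\alpha=2$, since $\lambda_2(s)=s(1+s)$ and $2\rho_2=\phi^2$.

\section{Extension to unknown noise}\label{S5}

Both classifiers of this section are built from the following scores. Take
a pair $(P,Q)$ with $\delta>0$ and a number $p$. Put
$$
m_*=\min(m,\lceil4\delta^{-1}\log d\rceil),\qquad
\tau=\frac{\ell-1}{\ell+1}.
$$
Let $A=\{y:\sum_{i\le m_*}\tau(y_i)\ge0\}$ if $m_*\delta\ge32$, and let
$A$ be the whole space otherwise. The {\it score} of $(P,Q,p)$ is
$$
\varphi(y,z)=\ind_A(y)\,\frac{\ell(z)-1}{\ell(z)+1+1/(pL_{m_*}(y))}\in[-1,1],
$$
with $\varphi=0$ if $L_{m_*}(y)=0$. We compare $Z$ with the noise vector
$X_1$ through
$$
S(\varphi)=\frac{\sum_kD_k}{(\sum_kD_k^2)^{1/2}},\qquad
D_k=\varphi(Y^k,Z^k)-\varphi(Y^k,X_1^k),
$$
with $S=0$ if all $D_k$ vanish.

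Under $H_0$, condition on the $Y_j$, on $X_2$ and on the unordered pairs
$\{Z^k,X_1^k\}$. The $D_k$ then have fixed moduli and independent
symmetric signs. So, for any $f$ and any $\varphi$ determined by the
conditioning, Hoeffding's inequality gives
\begin{equation}\label{null}
P_{H_0}(S(\varphi)>t\mid\cdot\,)\le e^{-t^2/2}.
\end{equation}

For a partition $\Pi$ of $\R$ into intervals, $P^\Pi$ denotes the vector
of cell probabilities. A pair of probability vectors on $\Pi$ defines a
score for real data if each observation is replaced by its cell. Fix any
$\beta_0>0$; the classifiers do not depend on it.

\subsection{A rank classifier}

Let $\mathcal G=\{2^{-l}:1\le l\le\log_2d\}$. Let $\mathcal F_r$ consist
of the scores given by a partition into $r$ intervals, a pair of
probability vectors with entries in $d^{-3}\mathbb Z$ and $\delta\ge1/d$,
and a number in $\mathcal G$. Set
$$
\psi^{rank}=\ind\Big\{\max_{\varphi\in\mathcal F_r}S(\varphi)>5\sqrt{r\log d}
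\ \text{ for some }2\le r\le d\Big\}.
$$
It depends only on the joint ranks of the components of $X_1$, of the
$Y_j$ and of $Z$.

\begin{theorem}\label{rank}
There is $C=C(\beta_0)$ such that $\Risk_M(\psi^{rank})\to0$ uniformly
over all $f$, $m$, $a$, $p\le d^{-\beta_0}$ and $u\in U_{p,a}$ for which
$dpJ(P^\Pi,Q^\Pi)\ge Cr\log d$ for some $r$ and some partition $\Pi$ into
$r$ intervals.
\end{theorem}

\subsection{Log-concave noise and the cost of adaptation}

We now use a second noise vector $X_2$ to select a short list of scores.
Put
$$
\eta=1/\log d,\qquad\lambda=20\log\log d,\qquad\e=(\log d)^4/d .
$$
Cut $\R$ at order statistics of $X_2$ into cells $B_1,\dots,B_r$, numbered
from right to left, and call this partition $\Pi$. The cell $B_i$ contains
a prescribed number $N_i\ge\lambda$ of components of $X_2$, where
\begin{equation}\label{Ni}
N_i\asymp\lambda+\eta\min\Big(\sum_{l<i}N_l,\sum_{l>i}N_l\Big),
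\qquad r=O(\log^2d).
\end{equation}
Such numbers are obtained by working inwards from both ends.

Let $\hat Q_b(B_i)$ be the fraction of the points $X_2^k+b$ lying in
$B_i$, and let $\hat P=\hat Q_0$. Let $b$ run over the grid
$$
b=|X_2^1-X_2^2|\,e^{l\eta^2},\qquad l\in\mathbb Z,\quad|l|\le3\log^3d .
$$
For each $b$ choose, if there is one, a pair $(\tilde P_b,\tilde Q_b)$ on
$\Pi$ whose likelihood ratio is non-decreasing from left to right and
which satisfies
\begin{equation}\label{conf}
\hat P/2\le\tilde P_b\le2\hat P,\qquad
h^2(\tilde P_b,\hat P)\le\e/4,\qquad h^2(\tilde Q_b,\hat Q_b)\le\e/4 .
\end{equation}
Let $\mathcal F$ be the set of scores of these pairs with all numbers in
$\mathcal G$, and set
$$
\psi^{lc}=\ind\big\{S(\varphi)>\sqrt{10\log\log d}\
\text{ for some }\varphi\in\mathcal F\big\}.
$$

\begin{theorem}\label{lc}
Let $n\ge2$. There is $C=C(\beta_0)$ such that $\Risk_M(\psi^{lc})\to0$
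uniformly over all log-concave $f$, all $m$, $a$ and $p\le d^{-\beta_0}$
with $\D\ge C\log\log d$, and all $u\in U_{p,a}$. More generally, $u$ may
be any vector in $(\{0\}\cup[a,\infty))^d$ with $|u|_0\ge dp$.
\end{theorem}

\begin{theorem}\label{price}
Let $f$ be standard Gaussian and $m$ fixed. There is $c>0$ such that
$\inf_\psi\sup\Risk_M(\psi)\to1/2$, where the supremum is over all $a$ and
$p\le d^{-1/2}$ with $\D\ge c\log\log d$, and all $u\in U_{p,a}$.
\end{theorem}

Theorems \ref{rank}, \ref{lc} and \ref{price} are proved in Subsections
\ref{U3}, \ref{U5} and \ref{L3}. The proofs show that both classifiers
have vanishing error under $H_0$ for every $f$. Hence
$\max(\psi^{rank},\psi^{lc})$ has the properties of both. We make no claim
of computational efficiency.

\begin{remark}\rm
Theorem \ref{lc} does not extend to all densities, whatever the
classifier. Cut $[0,1]$ into $N$ adjacent pairs of cells of length
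$a=1/(2N)$. In each pair let $f=2$ on a randomly chosen cell and $f=0$ on
the other. Let $N\to\infty$ with $d,m,n$ fixed. With probability tending
to $1$, at least a third of the chosen cells are left cells, so
$\D\ge dp\,Q(f=0)\ge dp/3$. But with probability tending to $1$ no two
errors fall in the same pair. Thus the law of the data, averaged over $f$,
tends in total variation to the uniform law under both hypotheses.
\end{remark}

\section{Proof of the lower bounds}\label{S6}

\subsection{Lower bound in Theorem \ref{main}(ii)}\label{L1}

If $\D\to\infty$, both sides of (ii) tend to $0$ by (i) and (\ref{aff}).
Passing to subsequences, we may therefore assume $\D=O(1)$.

Write $R(\psi,q)$ for the average of $\Risk_B(\psi)$ over the
Bernoulli$(q)$ prior. Fix $\zeta>0$, let $t_0=\log(\pi/(1-\pi))$, and put
$$
\psi_q=\frac1\zeta\int_{t_0}^{t_0+\zeta}\ind\{T_q>t\}\,dt .
$$
This is a Lipschitz function of $T_q$. Each test in the integral is a
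Bayes test for some $\pi'$ with $|\pi'-\pi|\le\zeta/4$. Hence
$R(\psi_q,q)\le\B(q)+\zeta$.

\begin{lemma}\label{cont}
Let $\D=O(1)$ and $p\le q\le2p$. If $u,u'\in\{0,a\}^d$ differ in $o(dp)$
components, then the values of $\Risk_B(\psi_q)$ at $u$ and $u'$ differ by
$o(1)$.
\end{lemma}
{\bf Proof.} Use the same data in the components where $u$ and $u'$ agree.
It suffices to show that $o(dp)$ independent summands of $T_q$ have a sum
tending to $0$ in probability, under each of the laws $P^{m+1}$,
$Q^m\times P$ and $Q^{m+1}$.

Let $\rho=(d\PP_1-d\PP_0)/(d\PP_1+d\PP_0)$, computed with $q$. By
(\ref{Delta}),
$$
\Delta=\int\rho^2d(\PP_0+\PP_1)=\int\rho\,d(\PP_1-\PP_0)=O(1/d).
$$
Each of the three laws is at most $(\PP_0+\PP_1)/q$, so under each of them
$E\rho^2\le\Delta/q$. For fixed $y$,
$$
\int\rho\,dP=-\frac12\int\rho^2d(P+P_{w_q(y)})\le0 .
$$
Thus the means of $\rho$ under the first two laws are non-positive, and
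their mixture with weights $1-q$ and $q$ is $-\Delta/2$. The third mean
exceeds the second by $\Delta/q$. So all three means and second moments
are $O(1/(dp))$. Over $o(dp)$ components, $\sum\rho$ and $\sum\rho^2$ tend
to $0$ in probability. The summands of $T_q$ equal
$\log\frac{1+\rho}{1-\rho}$, which is $2\rho+O(\rho^2)$ for
$|\rho|\le1/2$.\done

Take $q=p(1+(dp)^{-1/3})$. By Chebyshev's inequality the Bernoulli$(q)$
prior gives mass $1-o(1)$ to $U_{p,a}$. So the minimax risk is at least
$\B(q)-o(1)$. The Bernoulli$(p)$ and Bernoulli$(q)$ vectors can be coupled
to differ in $(dp)^{2/3}$ components on average. By Lemma \ref{cont},
$$
\B(p)\le R(\psi_q,p)=R(\psi_q,q)+o(1)\le\B(q)+\zeta+o(1).
$$
Since $\zeta$ is arbitrary, the lower bound follows.\done

\subsection{Proof of Theorem \ref{low}}\label{L2}

Take $s$ with $\mathcal E(s)<0$, as in (\ref{sign}). By (\ref{prod}) and
$\min(1,t)\le t^s$,
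$$
\D\le dp^{1+s}\min(2,\chi^2)\,(E_Q\ell^s)^{m+1}.
$$
By Theorem \ref{main} it suffices to bound this by
$d^{\mathcal E(s)+o(1)}$. In (II) this is immediate, and in (III) it
follows from (\ref{loc}).

In (I) we have $a\to\infty$. For each small $\zeta>0$ there is $C$ such
that $|\log f(z)+V(|z|)|\le\zeta V(|z|)+C$ for all $z$. Hence
$$
E_Q\ell^s\le C'\int\exp\{s(1+\zeta)V(|z+a|)-(1+s)(1-\zeta)V(|z|)\}\,dz .
$$
If $\alpha\le1$, then $V$ is subadditive. The integral is then at most
$e^{s(1+\zeta)V(a)}\int e^{-(1-3\zeta)V(|z|)}dz$, and the last factor is
finite. If $\alpha>1$, take out the integrable factor $e^{-\zeta V(|z|)}$
and maximize the remaining exponent over $z=ta$. The maximum is $V(a)$
times a number that tends to $\lambda_\alpha(s)$ as $\zeta\to0$. In both
cases $\log E_Q\ell^s\le(\lambda_\alpha(s)+o(1))V(a)$, as required.\done

\subsection{Proof of Theorem \ref{price}}\label{L3}

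We mix over many amplitudes, as is done for detection in \cite{IS}. Choose
$N\asymp(\log d)^{1/4}$ numbers $b_i>0$ with
$0.1\le b_i^2/\log d\le0.2$, at mutual distances at least
$(\log d)^{1/4}$. Define $a_i$, $q_i$ and $p_i$ by
$$
a_i=b_i/\sqrt{m+1},\qquad dq_i^2e^{b_i^2}=v:=\tfrac18\log\log d,\qquad
p_i=q_i/\sqrt K .
$$
For large $d$ we have $d^{-2/3}\le p_i\le d^{-1/2}$, and (\ref{gauss})
gives $\D\ge c\log\log d$ for each $(p_i,a_i)$. The Bernoulli$(q_i)$ prior
with amplitude $a_i$ gives mass $1-o(1)$ to $U_{p_i,a_i}$, uniformly in
$i$.

Let $\mathcal L_i$ be the density of the data under this prior and $H_1$,
relative to pure noise. Under pure noise,
$$
E\mathcal L_i\mathcal L_l=\big(1+q_iq_l(e^{b_ib_l}-1)\big)^d
\le\exp\big(ve^{-(b_i-b_l)^2/2}\big).
$$
Hence $E(N^{-1}\sum_i\mathcal L_i)^2\le e^v/N+1+o(1)\to1$. Under $H_0$ the
product $b_ib_l$ is replaced by the smaller number $ma_ia_l$, so the same
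bound holds. Both mixtures are thus within $o(1)$ of pure noise in total
variation, which proves the theorem.\done

\section{Proof of the upper bounds}\label{S7}

\subsection{Upper bounds in Theorem \ref{main}}\label{U1}

Fix $u\in U_{p,a}$ and let $q=|u|_0/d\ge p$. We use three monotonicity
facts. The law of $L$ under $M_q$ increases stochastically with $q$. The
law of $\ell$ under $P_w$ increases stochastically with $w$. Finally,
$w_q\ge w_p$.

(i) The function $\A(w)=\int\sqrt{dP\,dP_w}$ is concave and maximal at
$w=0$, so it is non-increasing. By the inequality between geometric and
arithmetic means,
$$
E^{(u)}_{H_0}e^{T_p/2}\le\Big(\int\A(w_p)\,dM_q\Big)^d
\le\Big(\int\A(w_p)\,dM_p\Big)^d=\A^d\le e^{-\D/8}.
$$
Similarly,
$$
E^{(u)}_{H_1}e^{-T_p/2}\le
\Big(\iint(1+w_p(\ell-1))^{-1/2}\,dP_{w_q}\,dM_q\Big)^d.
$$
The integrand is non-increasing in $\ell$, so the inner integral is at
most $\A(w_p)$. We get the same bound, and Markov's inequality gives (i).

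(ii) Again let $\D=O(1)$. Consider a test $\ind\{T_p>t\}$ entering
$\psi_p$, and its weight $\pi'$. Let $b(w^1,\dots,w^d)$ be the least
$\pi'$-Bayes risk for testing $P^d$ against $\prod_kP_{w^k}$. It is
non-increasing in each $w^k$, because we can lower $w^k$ by randomly
replacing $Z^k$ with fresh noise.

Under the Bernoulli$(q)$ prior and $H_1$, the law of $Z$ given the $Y^k$
is $\prod_kP_{w_q(Y^k)}$. The test is non-decreasing in each $\ell(Z^k)$,
and it is a Bayes test against $\prod_kP_{w_p(Y^k)}$. So its conditional
risk is at most $b(w_p(Y^1),\dots,w_p(Y^d))$. The mean of this bound under
$M_q^d$ is at most its mean under $M_p^d$, which is $\B(p)$ computed with
$\pi'$. Averaging over $t$ gives $R(\psi_p,q)\le\B(p)+\zeta$.

The risk of $\psi_p$ depends on $u$ only through $|u|_0$, and a
Binomial$(d,q)$ variable equals $|u|_0+O_P(\sqrt{dp})$. By Lemma
\ref{cont}, $\Risk_B(\psi_p)=R(\psi_p,q)+o(1)$ uniformly in
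$u\in U_{p,a}$. It remains to let $\zeta\to0$.\done

\subsection{Two stability lemmas}\label{U2}

In this subsection and in Subsections \ref{U3} and \ref{U5}, the constants
$c,C>0$ and all the $o(\cdot)$ terms depend only on $\beta_0$, and
$d\ge d_0(\beta_0)$. The first lemma shows that a score designed for
$(P,Q)$ loses only a constant factor when used for a nearby pair.

\begin{lemma}\label{stab}
Let $p\le d^{-\beta_0}$ and $J=J(P,Q)\ge1/(dp)$. Let $\varphi$ be the
score of $(P,Q,p)$. Suppose that
\begin{equation}\label{near}
h^2(P,P')\le\e,\qquad h^2(Q,Q')\le\e,\qquad\int(dP'-4\,dP)_+\le pJ .
\end{equation}
\begin{itemize}
\item[(a)] We have $J(P',Q')\ge cJ$.
\item[(b)] Let all observations be independent, with $X_1^k\sim P'$ and
$Y_1^k,\dots,Y_m^k,Z^k\sim Q_k$. Suppose that, for at least $dp$ indices
$k$, the law of $\ell=dQ/dP$ under $Q_k$ stochastically dominates its law
under $Q'$. Suppose that $Q_k=P'$ for the other indices. Then
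$S(\varphi)\ge c\sqrt{dpJ}$ with probability at least $1-C/(dpJ)$.
\end{itemize}
\end{lemma}
{\bf Proof.} If $m\ge4\delta^{-1}\log d$, then
$$
Q^m(pL<1)\le p^{-1/2}\Big(\int\sqrt{fg}\Big)^m\le\sqrt{2d}\,e^{-m\delta/4}\le1/2,
$$
so $\delta/4\le J\le\delta$ by (\ref{kap}). Replacing $m$ by $m_*$ thus
changes $J$ by a factor of at most $4$, which affects only the constants
below. We assume $m=m_*$. Since $\delta\ge J\ge c/(dp)$,
\begin{equation}\label{small}
(1+m\delta)\e=o(J),\qquad m\e\le Cp\log^5d .
\end{equation}
For any laws $\mu,\mu'$ with $h=h(\mu,\mu')$, writing
$\sqrt{d\mu'}=\sqrt{d\mu}+(\sqrt{d\mu'}-\sqrt{d\mu})$ gives
\begin{align}
\int F\,d\mu'&\le2\int F\,d\mu+2h^2\sup F &&(F\ge0),\label{h1}\\
\Big|\int F\,d(\mu'-\mu)\Big|&\le\frac18\int F^2d\mu+9h^2&&(|F|\le1).\label{h2}
\end{align}
Put $\bar\kappa(y)=\ind_A(y)\kappa(pL(y))\le\delta$. For fixed $y$, the
definition of $\varphi$ gives
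\begin{equation}\label{id}
\int\varphi\,d(Q-P)=\bar\kappa,\qquad\int\varphi^2d(P+Q)\le\bar\kappa,\qquad
\int\varphi^2dP\le pL\bar\kappa .
\end{equation}
Let $Q''$ be any law under which $\ell$ is stochastically at least as
large as under $Q'$. Let $E''$ denote the mean over $y\sim(Q'')^m$.

\smallskip
{\it Step 1: the training sample.} We have $E_Q\tau=-E_P\tau=\delta/2$ and
$\int\tau^2d(P+Q)=\delta$. By Chebyshev's inequality, $Q^m(A)\ge1/2$. Both
$\ind_A$ and $\kappa(pL)$ are non-decreasing functions of the independent
variables $\ell(y_i)$. By Harris' inequality they are non-negatively
correlated, so $E_{Q^m}\bar\kappa\ge J/2$. Since
$h^2(Q^m,(Q')^m)\le m\e$, monotonicity and (\ref{h1}) give
$$
E''\bar\kappa\ge E_{(Q')^m}\bar\kappa\ge J/4-m\delta\e\ge J/5 .
$$

{\it Step 2: signal components.} Both $\varphi$ and $2\varphi-\varphi^2$
are non-decreasing in $\ell(z)$. Hence
$e(y):=\int\varphi\,d(Q''-Q')\ge0$ and
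$\int\varphi^2d(Q''-Q')\le2e(y)$. By (\ref{h1})--(\ref{id}), for each $y$,
$$
\int\varphi\,d(Q''-P')\ge\tfrac78\bar\kappa+e-18\e,\qquad
\int\varphi^2d(Q''+P')\le2\bar\kappa+2e+4\e .
$$
Apply $E''$ and use Step 1 and $\e=o(J)$. This yields
\begin{equation}\label{sig}
\mu(Q''):=E''\!\int\varphi\,d(Q''-P')\ge cJ,\qquad
E''\!\int\varphi^2d(Q''+P')\le C\mu(Q'').
\end{equation}

{\it Step 3: noise components.} We claim that
\begin{equation}\label{noise}
\int\varphi^2d(P')^{m+1}\le CpJ .
\end{equation}
Write $P'=\rho P+\nu$, where $\rho P=\min(P',4P)$ and $\nu$ has mass
$|\nu|\le CpJ$. Let $F(y)=\int\varphi^2dP$. Then
$\int\varphi^2dP'\le4F+|\nu|$. By (\ref{id}), $F\le\delta\ind_A$ and
$\int F\,dP^m\le pJ$. We integrate $F$ against the two terms of the bound
$$
(P')^m\le(\rho P)^m+\sum_{i=1}^m(P')^{i-1}\times\nu\times(P')^{m-i}.
$$

For the first term let $s=(\beta_0/4)\log d$. Since $\rho\le4$, we have
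$\int(\rho-1)^2dP\le9\e$ and $\rho^s\le1+s(\rho-1)+s^24^s(\rho-1)^2$. Also
$\int\rho\,dP\le1$ and $4^s\le d^{\beta_0/2}$. By (\ref{small}),
$$
\int\prod_i\rho(y_i)^s\,dP^m\le\exp(9s^24^sm\e)\le2 .
$$
Put $t=e^{8/\beta_0}$. The set $\{\prod_i\rho(y_i)>t\}$ then has
$(\rho P)^m$-measure at most $2t^{1-s}=2t/d^2$. Hence
$\int F\,d(\rho P)^m\le tpJ+4t/d^2\le CpJ$.

The second term contributes at most $m\delta|\nu|\theta$. Here $\theta$ is
the supremum of the probability of $A$ when one $y_i$ is fixed and the
others have law $P'$. If $m\delta<32$, the contribution is at most $CpJ$.
Otherwise, (\ref{h1}) and (\ref{h2}) give $E_{P'}\tau\le-\delta/4$ and
$E_{P'}\tau^2\le3\delta$. On $A$ the $m-1$ random terms $\tau(y_i)$ have
sum at least $-1$, and $(m-1)\delta\ge30$. By Chebyshev's inequality,
$\theta\le C/(m\delta)$. This proves (\ref{noise}).

\smallskip
{\it Step 4.} Part (a) follows from (\ref{var}), (\ref{noise}) and
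(\ref{sig}) with $Q''=Q'$. For (b), let $\Sigma=E\sum_kD_k$. It is the sum
of $\mu(Q_k)$ over the signal indices, so $\Sigma\ge c\,dpJ$. By
(\ref{sig}) and (\ref{noise}), $E\sum_kD_k^2\le C\Sigma$. The $D_k$ are
independent and $|D_k|\le2$. So $\sum_kD_k$ and $\sum_kD_k^2$ both have
variance at most $C\Sigma$. With probability at least $1-C/\Sigma$ we thus
have $\sum_kD_k\ge\Sigma/2$ and $\sum_kD_k^2\le C\Sigma$.\done

The second lemma shows that diluting $Q$ by a fraction of order
$1/\log d$ costs only a constant factor, however large $m$ is.

\begin{lemma}\label{dil}
Let $0<\theta\le1/2$ and $Q^\circ=(1-\theta)Q+\theta P$. Then
$J(P,Q^\circ)\ge p^{2\theta}J(P,Q)/64$.
\end{lemma}
{\bf Proof.} Mark by $^\circ$ the objects attached to $(P,Q^\circ)$. From
the definition, $\kappa^\circ\ge\kappa/8$. Let $N$ be the first $i\le m$
with $pL_i\ge1$, and let $N=m$ if there is none. Under $Q^\circ$ the
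sequence $1/L_i^\circ$ is a martingale, and $v\mapsto\kappa(p/v)$ is
convex. Hence
$E_{Q^\circ}\kappa(pL_m^\circ)\ge E_{Q^\circ}\kappa(pL_N^\circ)$.

We have $\ell^\circ\ge\ell^{1-\theta}$ and $L_{N-1}\le1/p$, so
$L_{N-1}^\circ\ge p^\theta L_{N-1}$. At step $N$ we use $g^\circ\ge g/2$.
With $c_0=p^\theta/2$ this gives
$\prod_{i\le N}g^\circ(y_i)\ge c_0\prod_{i\le N}g(y_i)$ and
$L_N^\circ\ge c_0L_N$. Therefore
$$
E_{Q^\circ}\kappa(pL_N^\circ)\ge c_0E_Q\kappa(c_0pL_N)\ge c_0^2E_Q\kappa(pL_N).
$$
Finally, $\kappa(pL_N)\ge\kappa(pL_m)/2$, because
$\kappa(pL_N)\ge\kappa(1)\ge\delta/2$ when $N<m$.\done

\subsection{Proof of Theorem \ref{rank}}\label{U3}

The scores in $\mathcal F_r$ have $m_*\le4d\log d+1$, so together they use
fewer than $d^3$ real observations. These can be split into $r$ intervals
in at most $d^{3r}$ ways, which are determined by the conditioning in
(\ref{null}). Counting also the probability vectors and $\mathcal G$, we
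get at most $d^{10r}$ statistics. So the error under $H_0$ is at most
$\sum_{r\ge2}d^{10r-25r/2}\to0$.

Under $H_1$, round $p$ down to a point of $\mathcal G$. By $1^\circ$ this
costs a factor of at most $4$. The assumption forces $2\le r\le d$. Round
$P^\Pi$ and $Q^\Pi$ to probability vectors $\tilde P,\tilde Q$ with
entries in $d^{-3}\mathbb Z$, with $L_1$ errors at most $2/d^2$. Lemma
\ref{stab}(a) gives $J(\tilde P,\tilde Q)\ge cJ(P^\Pi,Q^\Pi)$. In
particular $\delta\ge1/d$ for this pair, and its score $\varphi$ lies in
$\mathcal F_r$. Now apply Lemma \ref{stab}(b) with the roles of the two
pairs exchanged. If the constant in the theorem is large enough, then
$S(\varphi)>5\sqrt{r\log d}$ with probability $1-O(1/\log d)$.\done

\subsection{Proof of Theorem \ref{up}}\label{U4}

It suffices to find a partition into $d^{o(1)}$ intervals for which
$dpJ(P^\Pi,Q^\Pi)$ exceeds a positive power of $d$. Theorem \ref{rank}
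then applies, and so does Theorem \ref{main}, since
$J(P,Q)\ge J(P^\Pi,Q^\Pi)$. We use the usual exponential tilting.

\begin{lemma}\label{tilt}
For a sequence of pairs, let
$(m+1)\log E_Q\ell^s/\log d\to\Lambda(s)$ on $[0,1]$. Suppose that
$\Lambda$ is finite and continuous, and is differentiable on $(0,1)$. If
$\delta\ge d^{-\gamma-o(1)}$, then $dpJ\ge d^{\min\mathcal E-o(1)}$, where
$\mathcal E$ is formed from $\Lambda$ as in (\ref{e}).
\end{lemma}
{\bf Proof.} Fix $s\in(0,1)$ and consider the law proportional to
$L_{m+1}^s\,dQ^{m+1}$. Chernoff's bound at points near $s$ shows that
under this law $\log L_{m+1}/\log d\to\Lambda'(s)$ in probability.
Changing the measure back, we get
$$
\liminf\frac{\log W}{\log d}\ge\Lambda(s)-s\Lambda'(s)+\min(0,\Lambda'(s)-\beta).
$$
The function $\Lambda$ is convex. Take $s$ with $\Lambda'(s)=\beta$ if
there is one. Otherwise let $s\to1$ if $\Lambda'<\beta$, and $s\to0$ if
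$\Lambda'>\beta$. In each case the bound is at least
$\min_{[0,1]}(\Lambda(s)-\beta s)$. Now use (\ref{prod}).\done

Write $\ell_\Pi$ for the likelihood ratio of $(P^\Pi,Q^\Pi)$. By Jensen's
inequality, $E_Q\ell_\Pi^s$ increases under refinement and is at most
$E_Q\ell^s$.

\smallskip
{\it Scenario (I).} Take the cells $B_l=[a+l,a+l+1)$, $0\le l\le\log^2d$,
and two half-lines. For every $l$ we have
$E_Q\ell_\Pi^s\ge Q(B_l)^{1+s}P(B_l)^{-s}$. If $\alpha\le1$, take $l=0$.
If $\alpha>1$, then $a=O(\log d)$, and we take $l=\lfloor ta\rfloor$ with
$t$ the maximizer defining $\lambda_\alpha(s)$. This gives
$\log E_Q\ell_\Pi^s\ge(\lambda_\alpha(s)-o(1))V(a)$. The reverse bound was
proved in Subsection \ref{L2}. The cell $B_0$ shows that $\delta$ stays
away from $0$. Lemma \ref{tilt} and (\ref{sign}) finish this case.

\smallskip
{\it Scenario (II).} Take nested finite partitions $\Pi_i$ generating the
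Borel sets. If some cell has $P(B)=0<Q(B)$, then $J\ge Q(B)$ for that
partition and we are done. Otherwise the functions $\mathcal E_i$ attached
to $\Pi_i$ are smooth and increase with $i$. By martingale convergence and
Fatou's lemma they tend to $\mathcal E>0$. By compactness, one of them is
positive on all of $[0,1]$. Apply Lemma \ref{tilt} to that partition.

\smallskip
{\it Scenario (III).} Consider fixed finite partitions with cut points
$z_i$ at which the distribution function has derivative $f(z_i)$. For
$B_i=(z_i,z_{i+1}]$ we have $Q(B_i)=P(B_i)+a\dot q_i+o(a)$, where
$\dot q_i=f(z_i)-f(z_{i+1})$ and $f(\pm\infty)=0$. If $P(B_i)=0$, then $f$
vanishes at the ends of $B_i$, and we merge $B_i$ with a neighbour. Then
(\ref{loc}) holds for $(P^\Pi,Q^\Pi)$ with
$I^\Pi=\sum_i\dot q_i^2/P(B_i)$ in place of $I(f)$. Since
$a^2=d^{-\gamma+o(1)}$, Lemma \ref{tilt} reduces the claim to
$\sup_\Pi I^\Pi\ge I(f)$.

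By \cite[Theorem 4.2]{Hub}, $I(f)\in(0,\infty]$ is the supremum of
$(\int F'f)^2/\int F^2f$ over compactly supported $C^1$ functions $F$ with
$\int F^2f>0$. Fix such an $F$ with $\int F'f>0$. Take finitely many cut
points $z_i=\theta+i\zeta$ covering its support. By Cauchy--Schwarz,
$$
\sum_if(z_i)\big(F(z_i)-F(z_{i-1})\big)=\sum_iF(z_i)\dot q_i
\le\Big(I^\Pi\sum_iF(z_i)^2P(B_i)\Big)^{1/2}.
$$
Almost every $\theta\in[0,\zeta]$ is admissible. The average of the left
side over $\theta$ is $\int f(z)(F(z)-F(z-\zeta))\zeta^{-1}dz$, which
tends to $\int F'f$ as $\zeta\to0$. The sum on the right tends to
$\int F^2f$ uniformly in $\theta$. The claim follows.\done

\subsection{Proof of Theorem \ref{lc}}\label{U5}

The set $\mathcal F$ depends only on $X_2$ and has $O(\log^4d)$ elements.
By (\ref{null}), the error under $H_0$ is $O(1/\log d)$.

Consider $H_1$. As before we may assume $p\in\mathcal G$. Write $Q_b$ for
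the law with density $f(\cdot-b)$. We need the following theorem of
Torgersen \cite{To} on the comparison of pairs of laws on Borel subsets of
$\R$.

\begin{quote}
Suppose that for each test $\psi_2$ in the model $(P_2,Q_2)$ there is a
test $\psi_1$ in the model $(P_1,Q_1)$ with
$E_{P_1}\psi_1\le E_{P_2}\psi_2+s$ and $E_{Q_1}\psi_1\ge E_{Q_2}\psi_2-s$.
Then one Markov kernel maps $P_1$ and $Q_1$ to laws within $L_1$ distance
$2s$ of $P_2$ and $Q_2$, respectively.
\end{quote}

{\it Step 1: the range of $a$.} Let $\sigma^2$ be the variance of $f$. A
log-concave density is unimodal and bounded by $1/\sigma$
\cite[Lemma 5.5]{LV}. Hence $1/d\le J\le\int|g-f|\le2a/\sigma$. If
$a=d\sigma$, Chebyshev's inequality gives a half-line $B$ with
$P(B)\le4/d^2$ and $Q(B)\ge1-4/d^2$. Then (\ref{var}) with
$\varphi=\ind_B(z)$ gives $J\ge1/3$. Since always $J\le2$, a larger $a$
may be replaced by $d\sigma$; the vector $u$ stays in the larger class
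allowed in the theorem. So we assume $\sigma/(2d)\le a\le d\sigma$.

\smallskip
{\it Step 2: a good event for $X_2$.} The following three properties hold
with probability tending to $1$, uniformly in $f$.

First, $\sigma/d\le|X_2^1-X_2^2|\le d\sigma$. So the grid contains a point
$b\in[(1-\eta^2)a,a]$, which we fix.

Second, $\hat P/2\le P^\Pi\le2\hat P$. Indeed, $P(B_i)$ is a sum of $N_i$
or $N_i+1$ uniform spacings. By the Chernoff bounds for the binomial law,
the probability of failure is at most $2re^{-\lambda/7}\to0$.

Third, the square roots of the empirical and true probabilities of every
interval differ by at most $C\sqrt{(\log d)/d}$. This is the relative
deviation inequality of Vapnik and Chervonenkis \cite[Theorem 5.1]{BBL}.
So $h^2(P^\Pi,\hat P)$ and $h^2(Q_b^\Pi,\hat Q_b)$ are at most
$Cr(\log d)/d\le\e/4$.

From now on we fix such a value of $X_2$.

\smallskip
{\it Step 3: discretization loses a constant factor.} We show that
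\begin{equation}\label{quant}
J(P^\Pi,Q_b^\Pi)\ge cJ(P,Q_a).
\end{equation}
By log-concavity, $f(z-a)/f(z)$ is non-decreasing and the survival
function $\bar F$ is log-concave. The most powerful test of $P$ against
$Q_a$ at level $t=\bar F(z)\in(0,1)$ therefore has power
$G(t)=\bar F(z-a)$. Extend $G$ to $[0,1]$ by continuity. The function
$\Gamma(t)=G(t)-t$ is concave and non-negative. For $t\ge1/d$, the power
of the same test against $Q_b$ is
\begin{equation}\label{pow}
\bar F(z-b)\ge G^{1-\eta^2}t^{\eta^2}\ge G-\eta^2G\log(G/t)
\ge t+(1-2\eta)\Gamma(t).
\end{equation}
The last step uses $G\log(G/t)\le(G-t)(1+\log(G/t))$.

Let $t_i=P(B_1\cup\dots\cup B_i)$, so that $t_0=0$ and $t_1\ge1/d$. The
tests of levels $t_i$, $i\ge1$, depend only on the cells. By (\ref{Ni})
and Step 2, there is an absolute constant $C_1$ such that each cell
satisfies
$$
t_i-t_{i-1}\le s:=C_1\lambda/d\qquad\text{or}\qquad
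t_i-t_{i-1}\le C_1\eta\min(t_{i-1},1-t_i).
$$
Put $\theta=(C_1+2)\eta$ and $Q^\circ=(1-\theta)Q_a+\theta P$. The best
power against $Q^\circ$ at level $t$ is
$G^\circ(t)=t+(1-\theta)\Gamma(t)$, which is non-decreasing.

Let $t\in[t_{i-1},t_i]$. For a cell of the first kind, use the test of
level $t_i\le t+s$. By (\ref{pow}) its power against $Q_b$ is at least
$G^\circ(t_i)\ge G^\circ(t)$. For a cell of the second kind, concavity
gives
$$
\Gamma(t_{i-1})\ge\frac{t_{i-1}}t\,\Gamma(t),\qquad
\Gamma(t_i)\ge\frac{1-t_i}{1-t}\,\Gamma(t),
$$
and both fractions are at least $1-C_1\eta$. Randomize between the tests
of levels $t_{i-1}$ and $t_i$ to get level $t$. By (\ref{pow}), the power
is again at least $G^\circ(t)$.

By Torgersen's theorem, a Markov kernel maps $(P^\Pi,Q_b^\Pi)$ to a pair
$(P',Q')$ within $L_1$ distance $2s$ of $(P,Q^\circ)$. Since $p\ge1/d$,
Lemma \ref{dil} gives $J(P,Q^\circ)\ge cJ(P,Q_a)$. We have $2s\le\e$. If
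the constant in $\D\ge C\log\log d$ is large, then also
$2s\le pJ(P,Q^\circ)$. So (\ref{near}) holds, and $1^\circ$ and Lemma
\ref{stab}(a) give
$$
J(P^\Pi,Q_b^\Pi)\ge J(P',Q')\ge cJ(P,Q^\circ).
$$
This proves (\ref{quant}).

\smallskip
{\it Step 4: conclusion.} The pair $(P^\Pi,Q_b^\Pi)$ has a non-decreasing
likelihood ratio and satisfies (\ref{conf}) by Step 2. So a pair
$(\tilde P_b,\tilde Q_b)$ has been chosen. By (\ref{conf}), these two
pairs satisfy (\ref{near}) in either order, with the integral equal to
zero. Lemma \ref{stab}(a) and (\ref{quant}) give
$dpJ(\tilde P_b,\tilde Q_b)\ge c\D$.

Now apply Lemma \ref{stab}(b) to the score $\varphi\in\mathcal F$ of
$(\tilde P_b,\tilde Q_b,p)$, with $P'=P^\Pi$, $Q'=Q_b^\Pi$ and with
$Q_{u_k}^\Pi$ as the law of the $k$th component. The domination condition
holds because the likelihood ratio of the chosen pair is non-decreasing
and every non-zero $u_k$ is at least $b$. Hence $S(\varphi)\ge c\sqrt\D$
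with conditional probability at least $1-C/\D$. This exceeds
$\sqrt{10\log\log d}$ if the constant in the theorem is large
enough.\done

\end{document}
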